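# Sharp Schatten-norm estimates for time-frequency localization operators in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Riccardi found the largest operator norm of a Gaussian localization operator whose weight satisfies an $L^p$ and an $L^q$ constraint. We extend his theorem to Schatten norms $S_r$. The main tool is a rearrangement inequality for Fredholm determinants, valid in every dimension $d$. It implies that symmetric decreasing rearrangement increases the $S_r$ norm for $1<r<2$. For $d\ge2$ we show that this fails for all large finite $r$. For $d=1$ we also extend the theorem to Ky Fan norms and prove that discs are the only optimal sets.

## 1. Introduction

Let $\mathcal V$ be the short-time Fourier transform on $L^2(\mathbb R^d)$ with window $2^{d/4}e^{-\pi|t|^2}$. For a weight $F$ on $\mathbb R^{2d}=\mathbb C^d$, put $L_F=\mathcal V^*F\mathcal V$, and write $L_\Omega$ when $F=1_\Omega$. All weights belong to $L^1+L^m$ for some $m<\infty$, so $L_F$ is compact. Its singular values are denoted $s_1\ge s_2\ge\cdots$.

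Let $F^*$ be the symmetric decreasing rearrangement of $|F|$. We call $F$ *symmetric* if $F=e^{i\theta}F^*(\cdot-z_0)$ a.e. for some $\theta,z_0$.

Fix $1<p<q<\infty$ and $A,B>0$. We call $F$ *admissible* if $\|F\|_p\le A$ and $\|F\|_q\le B$, and we study
$$M_r=\sup\{\|L_F\|_{S_r}: F\text{ admissible}\}.$$

### Previous results

- **Operator norm, all $d$.** Nicola and Tilli [NT1, NT2] proved $\|L_F\|\le\|L_{F^*}\|$. Riccardi [Ri] found $M_\infty$ and its extremals, extending [Li, Ca, NT2]. The extremals are Gaussian when $B/A$ is large or small, and non-Gaussian in between.
- **Hilbert–Schmidt norm, all $d$.** Nicola and Riccardi [NR] proved $\|L_F\|_{S_2}\le\|L_{F^*}\|_{S_2}$ for $F\in L^1+L^2$, with equality only for symmetric $F$. They asked whether balls also maximize the other Schatten norms among sets of given measure.
- **Dimension one.** Discs maximize the Ky Fan norms $s_1+\dots+s_K$, and hence all Schatten norms. Nicola, Riccardi and Tilli [NRT1] proved this among radial sets. Abreu [Ab] proved it in general, using a majorization theorem of De Palma [DP]. Uniqueness of the Ky Fan maximizers is left open in [NRT2, Ab]; see [Zh] for a perturbative result with $K=2$. Ramos [Ra] raises both the uniqueness question and the higher-dimensional problem.
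- **One constraint.** De Palma [DP] found the sharp $L^m\to S_r$ constant for $d=1$, in dual form. Its value for $d\ge2$ follows by King's multiplicativity argument [Ki].

### New results

Write $w_n(t)=e^{-t}t^n/n!$. For $1<m<r$, let $a_m$ be the unique positive solution of
$$(m-1)a=1-(1+a)^{1-r}.$$
For $r=\infty$ this means $a_m=1/(m-1)$. Put $g_m(z)=e^{-\pi a_m|z|^2}$ and
$$C_m=\Big[(ma_m)^{\frac1m-\frac1r}(1+a_m)^{\frac1r-1}\Big]^d,\qquad 
\rho_m=\frac{\|g_m\|_q}{\|g_m\|_p}=\Big[\frac{(pa_m)^{1/p}}{(qa_m)^{1/q}}\Big]^d .$$
If $q\ge r$, put $\rho_q=0$. In all cases $\rho_q<\rho_p$.

**Theorem 1.** Let $d\ge1$ and $p<r\le\infty$.

(i) If $B/A\ge\rho_p$, then $M_r=C_pA$, and the extremals are exactly the functions $c\,g_p(\cdot-z_0)$ of $L^p$ norm $A$. If $B/A\le\rho_q$, then $M_r=C_qB$, and the extremals are exactly the functions $c\,g_q(\cdot-z_0)$ of $L^q$ norm $B$.

(ii) Let $\rho_q<B/A<\rho_p$, and assume that $r\le2$, or $d=1$, or $r=\infty$. Then extremals exist. Each saturates both constraints and has the form $e^{i\theta}\psi(\pi|z-z_0|^2)$. The profile $\psi$ is positive, strictly decreasing, real-analytic and not an exponential. For some $\mu_1,\mu_2>0$ it solves
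$$\mu_1\psi^{p-1}+\mu_2\psi^{q-1}=\sum_{n\ge0}\gamma_n^{\,r-1}w_n,\qquad \gamma_n=\int_0^\infty\psi\,w_{n+d-1}\,dt. \tag{1}$$
For $r=\infty$ the series is replaced by $e^{-t}$. For $r<\infty$, $M_r^r$ is the maximum of $\sum_n\binom{n+d-1}{n}\gamma_n^r$ over nonincreasing admissible profiles, and it equals $\mu_1A^p+\mu_2B^q$.

The case $r=\infty$ is the main theorem of [Ri], so we prove only the case $r<\infty$. The range $r\le p$ is degenerate: flat Gaussians show that $M_p=A$ and that $M_r=\infty$ for $r<p$.

Theorem 1 rests on the following inequality. Here $\det_2(I-T)=\prod_k(1-\lambda_k)e^{\lambda_k}$, where $\lambda_k$ are the eigenvalues of $T$.

**Theorem 2.** Let $d\ge1$.

(a) If $0\le F\in L^1+L^2$, $\xi\in\mathbb R\setminus\{0\}$ and $\xi\|L_{F^*}\|<1$, then
$$\det{}_2(I-\xi L_F)\ge\det{}_2(I-\xi L_{F^*}).$$
For $F\in L^1$, the same holds for the ordinary Fredholm determinant.

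(b) Let $1<r\le2$, or let $d=1$ and $1<r<\infty$. Then $\|L_F\|_{S_r}\le\|L_{F^*}\|_{S_r}$ for all $F\in L^1+L^r$.

(c) If $0<r<1$ and $0\le F\in L^1$, then $\operatorname{Tr}L_F^r\ge\operatorname{Tr}L_{F^*}^r$.

In each part, when both sides are finite, equality holds if and only if $F$ is symmetric.

Part (a) strengthens both known inequalities in higher dimension. Comparing first zeros gives the Nicola–Tilli inequality, and expanding at $\xi=0$ gives the Nicola–Riccardi inequality.

Some restriction on $r$ is necessary in Theorems 1(ii) and 2(b).

**Theorem 3.** For each $d\ge2$ there is $r_d$ such that the following holds whenever $r_d<r<\infty$. Some ellipsoid $E$ satisfies $\|L_E\|_{S_r}>\|L_D\|_{S_r}$, where $D$ is a ball of the same measure. Moreover, for suitable $p<r$ and $q,A,B$, no symmetric weight attains $M_r$.

Thus for $d\ge2$ the question in [NR] has a positive answer for $1<r<2$ and a negative answer for large finite $r$.

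**Theorem 4.** Let $d=1$, $K\ge1$ and $u_K(z)=\sum_{n<K}w_n(\pi|z|^2)$.

(a) Equality holds in $\sum_{k\le K}s_k(L_F)\le\int F^*u_K$ if and only if $F$ is symmetric. In particular, discs are the only optimal sets.

(b) Up to translation and a constant phase, exactly one admissible weight $F_K$ maximizes $\sum_{k\le K}s_k(L_F)$. It solves $\mu_1F_K^{p-1}+\mu_2F_K^{q-1}=u_K$ with $\mu_1,\mu_2\ge0$, and each constraint with a positive multiplier is saturated. The maximum is $\int F_Ku_K$.

To my knowledge, the following are new: Theorem 1 for finite $r$ (apart from the values $C_m$), Theorem 2 for $d\ge2$ (apart from $r=2$), Theorem 3, and Theorem 4 for $K\ge2$ without radial assumptions. I do not decide the rearrangement inequality for $d\ge2$ and $2<r\le r_d$, nor the uniqueness of the profile in Theorem 1(ii) for finite $r$.

## 2. Preliminaries

By the Bargmann transform we may work on the Fock space $\mathcal F_d$ of entire functions in $L^2(\mathbb C^d,e^{-\pi|z|^2}dz)$. There
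$$L_F=\int F(z)\Pi_z\,dz,$$
where $\Pi_z$ projects onto the unit vector $k_z(y)=e^{\pi y\cdot\bar z-\pi|z|^2/2}$. Translations and unitary maps of $\mathbb C^d$ preserve the singular values of $L_F$. We use the standard bound
$$\|L_F\|_{S_r}\le\|F\|_m\qquad(1\le m\le r). \tag{2}$$

For bounded $M$, put $Q_M(z)=\langle Mk_z,k_z\rangle$. For bounded $M,T\ge0$, $\operatorname{Tr}MT$ means $\operatorname{Tr}M^{1/2}TM^{1/2}\in[0,\infty]$. This quantity is symmetric, additive and monotone in each factor, and it vanishes only if $MT=0$. By Tonelli's theorem, $\operatorname{Tr}ML_F=\int FQ_M$ for $F\ge0$. In particular, $\operatorname{Tr}L_F=\int F$.

Suppose $F=\psi(\pi|z|^2)$. Then $L_F$ acts on the homogeneous polynomials of degree $n$, a space of dimension $\binom{n+d-1}{n}$, as the scalar $\gamma_n$ in (1). For $F\ge0$,
$$Q_{L_F^{r-1}}(z)=\sum_n\gamma_n^{r-1}w_n(\pi|z|^2). \tag{3}$$
Note that $w_n'=w_{n-1}-w_n$, with $w_{-1}=0$. For the ball $D_s=\{\pi|z|^2<s\}$, of measure $s^d/d!$, this gives
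$$1-\gamma_n=\sum_{j<n+d}w_j(s). \tag{4}$$
By the layer-cake formula, $\gamma_n$ is therefore positive and strictly decreasing whenever $F=F^*\ne0$. In that case (3) is strictly decreasing in $|z|$.

**Lemma 5.** Let $N$ be a Ky Fan norm or an $S_r$ norm with $1<r<\infty$. Then $N(L_F)\le N(L_{|F|})$. If the two sides are equal and finite, then $F=e^{i\theta}|F|$ for a constant $\theta$.

*Proof.* Assume $F\neq0$, and take orthonormal singular vectors with $L_Ff_k=s_kh_k$. Then
$$s_k=\int Ff_k\bar h_ke^{-\pi|z|^2}\le\tfrac12\langle L_{|F|}f_k,f_k\rangle+\tfrac12\langle L_{|F|}h_k,h_k\rangle .$$
The diagonal of a positive operator in an orthonormal system is weakly majorized by its eigenvalues. This proves the inequality.

Equality forces equality above for $k=1$. Thus $|f_1|^2=|h_1|^2$ on a set of positive measure, and hence everywhere by analyticity. So $h_1=e^{i\theta}f_1$. Since also $Ff_1\bar h_1\ge0$ a.e., we get $F=e^{i\theta}|F|$. ∎

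**Lemma 6.** Let $Q>0$ be bounded, with $\int GQ<\infty$ for all $0\le G\in L^p\cap L^q$. Suppose $F$ maximizes $\int GQ$ among nonnegative admissible $G$. Then $\mu_1F^{p-1}+\mu_2F^{q-1}=Q$ a.e. for some $\mu_1,\mu_2\ge0$, and each constraint with a positive multiplier is saturated. The analogous statement holds for a single constraint.

*Proof.* The problem is convex, and $G=0$ is strictly feasible. By the Kuhn–Tucker theorem, $F$ maximizes $\int(GQ-\mu_1G^p/p-\mu_2G^q/q)$ over $0\le G\in L^p\cap L^q$, with multipliers as stated. They cannot both vanish. Replacing $F$ on an arbitrary ball by the pointwise maximizer of the integrand gives the equation. ∎

## 3. Dimension one: proof of Theorem 4

We use the following result ([Ab, Theorem 1], deduced from [DP, Theorem 5]). If $\Omega\subset\mathbb C$ has measure $s<\infty$ and $P$ is an orthogonal projection of rank $K$, then
$$\int_\Omega Q_P\le\sum_{k\le K}s_k(L_\Omega)\le\Lambda_K(s):=\sum_{k\le K}\lambda_k^*=\int_{D_s}u_K. \tag{5}$$
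Here $\lambda_1^*>\lambda_2^*>\cdots$ are the eigenvalues of $L_{D_s}$.

**Lemma 7.** If $s>0$ and $\int_\Omega Q_P=\Lambda_K(s)$, then $Q_P=u_K(\cdot-z_0)$ and $\Omega=z_0+D_s$ up to a null set, for some $z_0$.

The identity (6) below is a form of the attenuator computation in [DTG].

*Proof.* By equality in Ky Fan's principle, the range $V$ of $P$ is spanned by the first $K$ members of an orthonormal eigenbasis $(f_j)$ of $L_\Omega$, with eigenvalues $\lambda_1\ge\lambda_2\ge\dots>0$.

The set $\Omega$ maximizes $\int_\Omega Q_P$ among sets of measure $s$. Since $Q_P$ is positive a.e. and vanishes at infinity, $\Omega$ is essentially bounded. Hence each $f_j=\lambda_j^{-1}L_\Omega f_j$ has exponential type. We may therefore freely apply the operators $\mathsf a=\pi^{-1/2}\partial_z$ and $\mathsf a^*=\pi^{1/2}z$, which satisfy $\|\mathsf a^*f\|^2=\|\mathsf af\|^2+\|f\|^2$.

Let $h(\sigma)=\int_{\sqrt\sigma\,\Omega}Q_P=\sigma\int_\Omega Q_P(\sqrt\sigma z)\,dz$. Since $Q_P=\sum_{k\le K}|f_k|^2e^{-\pi|z|^2}$, differentiation gives
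$$h'(1)=\Lambda_K(s)-\Sigma,\qquad \Sigma=\sum_{k\le K}\big(\langle L_\Omega\mathsf a^*f_k,\mathsf a^*f_k\rangle-\lambda_k\|\mathsf af_k\|^2\big).$$
By (5), $h(\sigma)\le\Lambda_K(\sigma s)$, with equality at $\sigma=1$. So $h'(1)=s\Lambda_K'(s)$. Therefore $\Sigma$ has the same value as for the disc and the monomials, namely
$$\Sigma=\sum_{k\le K}\big(k\lambda_{k+1}^*-(k-1)\lambda_k^*\big)=K\lambda_{K+1}^*.$$
Subtract $\Sigma$ from $K\lambda_{K+1}=\lambda_{K+1}\sum_{k\le K}(\|\mathsf a^*f_k\|^2-\|\mathsf af_k\|^2)$, and expand $\mathsf a^*f_k$ in the eigenbasis. The result is
$$K(\lambda_{K+1}-\lambda_{K+1}^*)=\sum_{j\le K}(\lambda_j-\lambda_{K+1})\|(I-P)\mathsf af_j\|^2+\sum_{j\ge K+2}(\lambda_{K+1}-\lambda_j)\|P\mathsf af_j\|^2. \tag{6}$$

The right side is nonnegative. The left side is nonpositive, by (5) for $K+1$. Thus both vanish, and $\Omega$ is also optimal for $K+1$. Repeating the argument gives $\lambda_{K+2}=\lambda_{K+2}^*$. Also $\lambda_K\ge\lambda_K^*$, by (5) for $K-1$. Hence $\lambda_K>\lambda_{K+1}>\lambda_{K+2}$, and (6) yields
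$$\partial_zV\subset V,\qquad zV\subset V+\mathbb Cf_{K+1}.$$

The first inclusion means that $V=\bigoplus_{i=1}^{\ell}e^{c_iz}\mathcal P_{n_i}$, where the $c_i$ are distinct and $\mathcal P_n$ denotes the polynomials of degree less than $n$. Then $\dim(V+zV)=K+\ell$, so the second inclusion gives $\ell=1$.

Thus $V$ is a Weyl translate of $\mathcal P_K$, and $Q_P=u_K(\cdot-z_0)$. Since $u_K$ is strictly decreasing in $|z|$, it follows that $\Omega=z_0+D_s$. ∎

*Proof of Theorem 4.* (a) By Lemma 5 we may assume $F\ge0$. Let $P$ project onto the first $K$ eigenvectors of $L_F$. By (5),
$$\sum_{k\le K}s_k(L_F)=\int_0^\infty\!\!\int_{\{F>\tau\}}Q_P\,dz\,d\tau\le\int F^*u_K.$$
If equality holds, Lemma 7 shows that almost every level set is a disc, with a centre determined by $P$ alone. So $F$ is symmetric. The converse follows from Section 2.

(b) The nonnegative admissible weights form a weakly compact set, so $\int Gu_K$ has a maximizer $F_K$ on it. This maximizer is unique, because the midpoint of two distinct maximizers would satisfy both constraints strictly and could be scaled up. Lemma 6 gives the equation, which shows that $F_K=F_K^*$. Now apply (a). ∎

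## 4. The determinant inequality

Fix $\xi\ne0$. For bounded $T\ge0$ with $\xi\|T\|<1$, put
$$\Phi(t)=-\log(1-\xi t)-\xi t,\qquad R(T)=(I-\xi T)^{-1}.$$
Then $\Phi'(T)=\xi(R(T)-I)$. Since inversion reverses order, for either sign of $\xi$ we have
$$0\le T\le T'\ \Longrightarrow\ 0\le\Phi'(T)\le\Phi'(T'). \tag{7}$$

For such $T$ in $S_2$, let $J(T)=\operatorname{Tr}\Phi(T)=-\log\det_2(I-\xi T)\ge0$. The functional $J$ is smooth in the $S_2$ norm [Si, Chapter 9]. Its first two derivatives in a self-adjoint direction $H$ are $\operatorname{Tr}\Phi'(T)H$ and $\xi^2\operatorname{Tr}(R(T)H)^2$. The second is positive for $H\neq0$, so
$$J(T')-J(T)\ge\operatorname{Tr}\Phi'(T)(T'-T),\quad\text{strictly unless }T'=T. \tag{8}$$

Now let $F$ and $\xi$ be as in Theorem 2(a). By [NT1] and the layer-cake formula, $\|L_G\|\le\|L_{F^*}\|$ for every $G\ge0$ equimeasurable with $F$. So $J(L_G)$ is defined for all such $G$.

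### 4.1 Symmetrization along complex lines

Let $d\ge2$, and write $z=(\zeta,x)\in\mathbb C\times\mathbb C^{d-1}$. Define $F^\#$ by $F^\#(\cdot,x)=F(\cdot,x)^*$.

**Proposition 8.** We have $J(L_F)\le J(L_{F^\#})$. If equality holds, then $F(\zeta,x)=F^\#(\zeta-\zeta_0,x)$ a.e. for a constant $\zeta_0$.

Step 1 below aligns the eigenbases in a sum of tensor products. For sums of two tensor products, a majorization result of this kind is due to Alhejji [Al].

*Proof.* On $\mathcal F_d=\mathcal F_1\otimes\mathcal F_{d-1}$ we have
$$L_F=\int T(x)\otimes\Pi_x\,dx,\qquad T(x)=L_{F(\cdot,x)}.$$
Let $\alpha_k(x)$ and $\beta_k(x)$, $k\ge1$, be the decreasingly ordered eigenvalues of $T(x)$ and of $L_{F^\#(\cdot,x)}$. By (2), these functions lie in $L^1+L^2$. By Section 3,
$$\sum_{k\le n}\alpha_k\le\sum_{k\le n}\beta_k\quad\text{a.e., for every }n. \tag{9}$$

The operators $L_{F^\#(\cdot,x)}$ are all diagonal in the monomial basis, with decreasing eigenvalues. Hence
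$$L_{F^\#}=\bigoplus_kL_{\beta_k},\qquad J(L_{F^\#})=\sum_kJ(L_{\beta_k}).$$
Every operator to which we apply $\Phi$ or $\Phi'$ below has norm at most $\|L_{\beta_1}\|\le\|L_{F^*}\|$.

**Step 1: $J(L_F)\le\sum_kJ(L_{\alpha_k})$.** Put $c_k=\alpha_k-\alpha_{k+1}$. Then $T(x)=\sum_kc_k(x)P_k(x)$, where $P_k(x)$ projects onto the first $k$ eigenvectors. The product $c_kP_k$ is uniquely defined and measurable. Set
$$X_k=\int c_k(x)P_k(x)\otimes\Pi_x\,dx,\qquad Y_k=L_{c_k}.$$
Then $0\le X_k\le I\otimes Y_k$. Moreover, for bounded $M\ge0$,
$$\operatorname{Tr}(I\otimes M)X_k=k\int c_kQ_M=k\operatorname{Tr}MY_k.$$

For $0\le t\le1$, define
$$X_k(t)=tX_k+\sum_{j>k}X_j,\qquad Y_k(t)=tY_k+\sum_{j>k}Y_j=L_{\alpha_{k+1}+tc_k}.$$
Since $X_k(t)\le I\otimes Y_k(t)$, (7) gives
$$\frac d{dt}J(X_k(t))=\operatorname{Tr}\Phi'(X_k(t))X_k\le\operatorname{Tr}\big(I\otimes\Phi'(Y_k(t))\big)X_k=k\frac d{dt}J(Y_k(t)). \tag{10}$$
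Integrate over $t$ and sum over $k\le n$. Using $X_1(1)=L_F$, $X_k(0)=X_{k+1}(1)$ and $J\ge0$, we get
$$J(L_F)-J(X_n(0))\le\sum_{k\le n}k\big(J(L_{\alpha_k})-J(L_{\alpha_{k+1}})\big)\le\sum_{k\le n}J(L_{\alpha_k}).$$
Finally, $0\le X_n(0)\le L_F$ and $X_n(0)\to0$ strongly. By dominated convergence, $\operatorname{Tr}X_n(0)^2\le\operatorname{Tr}X_n(0)L_F\to0$. So $J(X_n(0))\to0$, which completes Step 1.

**Step 2: $\sum_kJ(L_{\alpha_k})\le\sum_kJ(L_{\beta_k})$.** Put $\Delta_n=\sum_{k\le n}(L_{\beta_k}-L_{\alpha_k})$ and $N_k=\Phi'(L_{\alpha_k})$. By (9), $\Delta_n\ge0$. By (7), $N_k\ge N_{k+1}\ge0$. Then (8) and summation by parts give
$$\sum_{k\le n}\big(J(L_{\beta_k})-J(L_{\alpha_k})\big)\ge\sum_{k<n}\operatorname{Tr}(N_k-N_{k+1})\Delta_k+\operatorname{Tr}N_n\Delta_n\ge0.$$
This completes Step 2 and proves the inequality.

**Step 3: equality.** Suppose $J(L_F)=J(L_{F^\#})$. Strictness in (8) for $k=1$ forces $L_{\alpha_1}=L_{\beta_1}$, and hence $\alpha_1=\beta_1$ a.e. By Theorem 4(a) with $K=1$, almost every nonzero slice has the form $F(\cdot,x)=F^\#(\cdot-\zeta(x),x)$. For these slices, $c_1(x)>0$ and $P_1(x)=\Pi_{\zeta(x)}$. It remains to show that $\zeta(x)$ is constant.

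Equality must hold in (10) for $k=1$ and some $t\in(0,1)$. Write $X=X_1(t)$, $Y=I\otimes Y_1(t)$ and $R(Y)=I\otimes R$. The positive operator
$$N=\Phi'(Y)-\Phi'(X)=\xi^2R(X)(Y-X)R(Y)$$
satisfies $\operatorname{Tr}NX_1=0$. So $NX_1=0$, and therefore $(Y-X)R(Y)X_1=0$. Since $Y-X\ge t(I\otimes Y_1-X_1)\ge0$, we obtain
$$\begin{aligned}
0&=\operatorname{Tr}\,(I\otimes Y_1-X_1)\,R(Y)X_1R(Y)\\
&=\iint c_1(x)c_1(y)\big(1-e^{-\pi|\zeta(x)-\zeta(y)|^2}\big)\,|\langle Rk_y,k_x\rangle|^2\,dx\,dy.
\end{aligned}$$
The function $\langle Rk_y,k_x\rangle$ is real-analytic and positive on the diagonal, so it is nonzero a.e. Hence $\zeta$ is a.e. constant on $\{c_1>0\}$. ∎

### 4.2 Proof of Theorem 2

**Parts (a) and (b) for $d=1$.** Apply the argument of Step 2 to the eigenvalues of $L_{|F|}$ and $L_{F^*}$, regarded as scalars. It works both for $\Phi$ and for $t^r$ with $r>1$. Equality forces the top eigenvalues to agree. Theorem 4(a) and Lemma 5 then show that $F$ is symmetric.

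**The inequality in (a) for $d\ge2$.** For a unit vector $e\in\mathbb C^d$, let $\mathcal S_e$ be symmetrization along the complex lines parallel to $e$, centred on the complex hyperplane $e^\perp$. By unitary invariance, Proposition 8 applies to every $\mathcal S_e$.

We first observe that if $\mathcal S_eG=G$ for all $e$, then $G=G^*$. Indeed, $G$ is invariant under the maps $z\mapsto z+(e^{i\theta}-1)\langle z,e\rangle e$. These generate $U(d)$, so $G$ is radial. Its slices arbitrarily close to the origin are symmetric decreasing, so $G$ is symmetric decreasing too.

We now use a standard compactness argument. Suppose $F$ is $\ell$-Lipschitz and supported in $\overline{D_s}$. Let $\mathcal K$ be the set of $\ell$-Lipschitz functions $G\ge0$, supported in $\overline{D_s}$, with $G^*=F^*$ and $J(L_G)\ge J(L_F)$. This set contains $F$. It is compact in the uniform norm, by Arzelà–Ascoli, (2) and the $L^1$-contractivity of rearrangement.

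Each $\mathcal S_e$ preserves the Lipschitz bound. Indeed, that bound is equivalent to
$$\{G>\tau\}+\{|z|\le\varepsilon\}\subset\{G>\tau-\ell\varepsilon\}\qquad(\tau>\ell\varepsilon>0),$$
and the planar Brunn–Minkowski inequality preserves these inclusions slice by slice. By Proposition 8, $\mathcal S_e\mathcal K\subset\mathcal K$.

Choose $G\in\mathcal K$ maximizing $\int Ge^{-\pi|z|^2}$. By the strict Hardy–Littlewood inequality [LL, Theorem 3.4] on slices, $\mathcal S_e$ increases this integral unless $\mathcal S_eG=G$. So $G$ is fixed by every $\mathcal S_e$. Thus $G=F^*$, and $J(L_F)\le J(L_{F^*})$.

Approximation in $L^1$ extends the inequality to all $0\le F\in L^1$. For general $F$, take $F_n=\min(F,n)1_{\{|z|<n\}}$. Then $F_n\uparrow F$ and $F_n^*\uparrow F^*$, with convergence in $L^1+L^2$. By (2), the inequality passes to the limit.

**Equality in (a) for $d\ge2$.** Suppose $F\ne0$ gives equality. The function $F*e^{-\pi|\cdot|^2}$ is continuous, positive and vanishes at infinity, so its set of maxima is compact. The centre of the smallest ball containing that set is fixed by every isometry preserving $F$. Translate this centre to the origin.

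Since $J(L_F)\le J(L_{\mathcal S_eF})\le J(L_{F^*})$, Proposition 8 gives $F=(\mathcal S_eF)(\cdot-\zeta_ee)$ for every $e$. So $F$ is invariant under the rotations about $\zeta_ee+e^\perp$. These must fix the origin, so $\zeta_e=0$. Hence $F=F^*$.

In every dimension, the statement for ordinary determinants follows from $\operatorname{Tr}L_F=\int F=\operatorname{Tr}L_{F^*}$.

**Parts (b) and (c).** By scaling, there are constants $c(r)>0$ such that
$$t^r=c(r)\int_0^\infty\big(\nu t-\log(1+\nu t)\big)\frac{d\nu}{\nu^{r+1}}\quad(1<r<2),$$
$$t^r=c(r)\int_0^\infty\log(1+\nu t)\frac{d\nu}{\nu^{r+1}}\quad(0<r<1).$$
Take logarithms in (a) with $\xi=-\nu$ and integrate. This gives both inequalities and their equality cases for $F\ge0$. Lemma 5 handles complex weights, and the case $r=2$ is in [NR]. Symmetric weights clearly give equality throughout. ∎

## 5. Proof of Theorem 1

Throughout this section, $1<r<\infty$.

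**Lemma 9.** Assume $p<r$, and that $r\le2$ or $d=1$. Then $M_r$ is attained, and every extremal is symmetric. Its profile solves (1) with $\mu_1,\mu_2\ge0$, and each constraint with a positive multiplier is saturated. The same holds, with $\mu_2=0$, if the $L^q$ constraint is dropped.

*Proof.* By Theorem 2(b), extremals are symmetric, and there is a maximizing sequence with $F_n=F_n^*$. The $L^p$ bound gives $F_n(z)\le C|z|^{-2d/p}$. This majorant lies in $L^1+L^r$ because $1<p<r$.

By Helly's theorem, a subsequence converges a.e. to some $F$, which is admissible by Fatou's lemma. Dominated convergence and (2) give $L_{F_n}\to L_F$ in $S_r$. So $F$ is extremal.

Now let $F=F^*$ be any extremal, and put $Q=Q_{L_F^{r-1}}$. For admissible $G\ge0$, Hölder's inequality gives
$$\int GQ=\operatorname{Tr}L_GL_F^{r-1}\le M_r^r=\int FQ.$$
Lemma 6 and (3) now give (1). ∎

An extremal with a vanishing multiplier is a priori only a critical point of the one-constraint problem. The next lemma classifies such critical points.

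**Lemma 10.** Let $d\ge1$ and $1<m<\infty$. Let $\psi\ge0$ be nonzero and nonincreasing, with $\int_0^\infty\psi^mt^{d-1}dt<\infty$. Suppose that, for some $\mu>0$,
$$\mu\psi^{m-1}=Q:=\sum_n\gamma_n^{r-1}w_n .$$
Then $m<r$ and $\psi(t)=ce^{-a_mt}$.

*Proof.* The equation shows that $\psi$ is smooth, positive and bounded. Put
$$b=-\frac{\psi'}\psi,\qquad b_n=\frac{\gamma_n}{\gamma_{n+1}}-1>0,\qquad \phi(a)=\frac{1-(1+a)^{1-r}}{m-1}.$$
We have $(m-1)bQ=-Q'=\sum_n(\gamma_n^{r-1}-\gamma_{n+1}^{r-1})w_n$, that is,
$$bQ=\sum_n\phi(b_n)\gamma_n^{r-1}w_n. \tag{11}$$
In particular, $0<b\le1/(m-1)$. Integration by parts in $\gamma_n-\gamma_{n+1}=\int\psi\,w_{n+d}'$ gives
$$b_n\gamma_{n+1}=\int_0^\infty b\,\psi\,w_{n+d}\,dt,\qquad\text{while}\qquad\gamma_{n+1}=\int_0^\infty\psi\,w_{n+d}\,dt. \tag{12}$$

Let $\bar b=\sup b$. By (12), $b_n\le\bar b$. Since $\phi$ is increasing, (11) then gives $\bar b\le\phi(\bar b)$. The function $\phi$ is strictly concave, with $\phi(0)=0$ and $\phi'(0)=(r-1)/(m-1)$. Hence $m<r$ and $\bar b\le a_m$. It follows that
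$$\phi(b_n)\ge b_n,\quad\text{with equality only if }b_n=a_m. \tag{13}$$

Multiply (11) by $t^d\psi$ and integrate, expanding $Q$ on the left. By (12) and the identity $t^dw_n=\frac{(n+d)!}{n!}w_{n+d}$,
$$\sum_n\omega_nb_n=\int_0^\infty t^d\psi\,bQ\,dt=\sum_n\omega_n\phi(b_n),\qquad\omega_n=\frac{(n+d)!}{n!}\gamma_n^{r-1}\gamma_{n+1}>0.$$
The integral equals $\frac\mu m\int t^d(-\psi^m)'\,dt\le\frac{\mu d}m\int t^{d-1}\psi^m\,dt$, so it is finite. Thus (13) forces $b_n=a_m$ for all $n$. By (11), $b\equiv a_m$. ∎

**Proposition 11.** For $d\ge1$ and $1<m<r$, we have $\|L_F\|_{S_r}\le C_m\|F\|_m$. Equality holds exactly when $F=c\,g_m(\cdot-z_0)$.

*Proof.* For $F=e^{-\pi a|z|^2}$ we have $\gamma_n=(1+a)^{-n-d}$, so
$$\|L_F\|_{S_r}^r=((1+a)^r-1)^{-d},\qquad\|F\|_m^m=(ma)^{-d}.$$
At $a=a_m$ we have $(1+a)^r-1=ma(1+a)^{r-1}$. Thus $g_m$ gives equality. For $d=1$, the proposition now follows from Lemma 9, with $m$ in place of $p$, and Lemma 10.

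For $d\ge2$ we use induction and King's argument [Ki]. By Lemma 5 we may assume $F\ge0$ and $\|F\|_m=1$. Write $C_m=\kappa^d$. With $T(x)$ as in Section 4.1, put $h(x)=\|T(x)\|_{S_r}$ and $H(x)=\|F(\cdot,x)\|_m$. The case $d=1$ gives $h\le\kappa H$.

Define $W:\mathcal F_{d-1}\to L^2(\mathbb C^{d-1})$ by $Wf(x)=h(x)^{1/2}\langle f,k_x\rangle$, so that $W^*W=L_h$. Let $Z$ be multiplication by $T(x)/h(x)$ on $\mathcal F_1\otimes L^2(\mathbb C^{d-1})$, with $Z(x)=0$ where $h(x)=0$. Then $L_F=(I\otimes W)^*Z(I\otimes W)$. The Araki–Lieb–Thirring inequality [Ar] gives
$$\operatorname{Tr}L_F^r=\operatorname{Tr}\big(Z^{1/2}(I\otimes WW^*)Z^{1/2}\big)^r\le\operatorname{Tr}Z^r\big(I\otimes(WW^*)^r\big)\le\operatorname{Tr}L_h^r.$$
For the last step, diagonalize $WW^*$ and use $\operatorname{Tr}Z(x)^r\le1$. By the induction hypothesis,
$$\|L_F\|_{S_r}\le\kappa\|L_H\|_{S_r}\le\kappa^d\|H\|_m=\kappa^d.$$

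If equality holds, then $H$ is extremal in dimension $d-1$. So the marginal $H^m$ of the probability density $F^m$ is Gaussian, with covariance $(2\pi ma_m)^{-1}I$. By unitary invariance, the same holds for the marginal on every complex hyperplane.

Every real direction lies in such a hyperplane. Hence all one-dimensional marginals of $F^m$ are Gaussian with variance $(2\pi ma_m)^{-1}$. By the Cramér–Wold theorem, $F=c\,g_m(\cdot-z_0)$. ∎

*Proof of Theorem 1.* The multiple of $g_p$ with $L^p$ norm $A$ is admissible exactly when $B/A\ge\rho_p$. For $q<r$, the multiple of $g_q$ with $L^q$ norm $B$ is admissible exactly when $B/A\le\rho_q$. So (i) follows from Proposition 11.

For (ii), take an extremal $F=F^*$ and multipliers as in Lemma 9. The multipliers cannot both vanish, since the right side of (1) is positive.

- If $\mu_2=0$, then $\|F\|_p=A$, and Lemma 10 gives $F=cg_p$. Hence $\|F\|_q=\rho_pA>B$, a contradiction.
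- If $\mu_1=0$, then $\|F\|_q=B$, and Lemma 10 gives $q<r$ and $F=cg_q$. Hence $\|F\|_p=B/\rho_q>A$, a contradiction.

So both multipliers are positive, and both constraints are saturated.

The right side of (1) is positive, strictly decreasing and real-analytic, so $\psi$ has the same properties. If $\psi$ were an exponential, the right side of (1) would be a single exponential, while the left side would be a sum of two distinct ones. This is impossible.

The variational formula for $M_r^r$ follows from Theorem 2(b). Finally, multiplying (1) by $F$ and integrating over $\mathbb C^d$ gives $M_r^r=\mu_1A^p+\mu_2B^q$. ∎

## 6. Symmetry breaking: proof of Theorem 3

**The ellipsoid.** For $\varepsilon,s>0$, let
$$E_s=\Big\{z:\ \pi\big(e^{-\varepsilon/s}|z_1|^2+e^{\varepsilon/s}|z_2|^2+|z_3|^2+\dots+|z_d|^2\big)<s\Big\}.$$
Then $|E_s|=|D_s|$. Write $z=\sqrt{t/\pi}\,\eta$ with $|\eta|=1$. In these coordinates $dz=\frac{t^{d-1}}{(d-1)!}\,dt\,d\sigma(\eta)$, where $\sigma$ is normalized surface measure.

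We have $E_s=\{t<\tau_s(\eta)\}$, where, uniformly as $s\to\infty$,
$$\tau_s=s+\varepsilon v+O(1/s),\qquad v(\eta)=|\eta_1|^2-|\eta_2|^2.$$
Test $L_{E_s}$ on the orthonormal vectors $f_0=1$ and $f_1=\sqrt\pi z_1$. Since $\int_\tau^\infty w_j\sim w_j(\tau)$ as $\tau\to\infty$,
$$1-\langle L_{E_s}f_0,f_0\rangle=\int\!\!\int_{\tau_s}^\infty w_{d-1}\,dt\,d\sigma=o(w_d(s)),$$
$$1-\langle L_{E_s}f_1,f_1\rangle=d\int|\eta_1|^2\!\int_{\tau_s}^\infty w_d\,dt\,d\sigma=(\vartheta+o(1))\,w_d(s),$$
where
$$\vartheta=d\int|\eta_1|^2e^{-\varepsilon v}d\sigma=1-\frac{\varepsilon d}2\int v^2d\sigma+O(\varepsilon^2).$$

Fix $\varepsilon$ so small that $\vartheta<1$. Then fix $y>0$ so large that $e^{-\vartheta y}>de^{-y}$. For large $r$, define $s=s(r)>d$ by $(r-1)w_d(s)=y$. Then $s\to\infty$ as $r\to\infty$, and
$$\operatorname{Tr}L_{E_s}^r\ge\langle L_{E_s}f_0,f_0\rangle^r+\langle L_{E_s}f_1,f_1\rangle^r\longrightarrow1+e^{-\vartheta y}.$$

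For the ball, (4) gives $\gamma_1\le1-w_d(s)$ and $\gamma_2\le1-\frac s{d+1}w_d(s)$. Therefore
$$\operatorname{Tr}L_{D_s}^r\le1+d\gamma_1^r+\gamma_2^{r-1}|D_s|\le1+de^{-y}+e^{-ys/(d+1)}\frac{s^d}{d!}\longrightarrow1+de^{-y}.$$
So $\|L_{E_s}\|_{S_r}>\|L_{D_s}\|_{S_r}$ for all sufficiently large $r$.

**Two constraints.** Fix such an $r>2$, and write $E=E_s$, $D=D_s$ and $V=|E|$. Take $1<p<2<q$, $A=V^{1/p}$ and $B=V^{1/q}$. Then $1_E$ is admissible.

For any admissible $F=F^*$ and $0<\delta<1$,
$$F\le F1_{\{F\le\delta\}}+(1+\delta)G+F1_{\{F>1+\delta\}},\qquad G=\min\Big(\frac F{1+\delta},1\Big)1_{\{F>\delta\}}.$$
Suppose $\delta^{1-p}\le1+\delta$. Then $G$ is symmetric decreasing, $0\le G\le1$ and $\int G\le V$. The function $Q=Q_{L_G^{r-1}}$ is symmetric decreasing by Section 2. So the bathtub principle and Hölder's inequality give
$$\|L_G\|_{S_r}^r=\int GQ\le\int_DQ\le\|L_G\|_{S_r}^{r-1}\|L_D\|_{S_r}.$$
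Estimating the other two terms by (2), we obtain
$$\|L_F\|_{S_r}\le(\delta^{r-2}V)^{1/r}+(1+\delta)\|L_D\|_{S_r}+(1+\delta)^{1-q}V.$$
Choose $\delta$ small, then $p$ close to $1$ and $q$ large. The right side is then strictly less than $\|L_E\|_{S_r}\le M_r$. So no symmetric weight is extremal. ∎
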